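\documentclass[11pt, reqno]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Ordinary obstructions become norms in the cyclotomic tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

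\begin{abstract}
An ordinary two-dimensional mod $p$ Galois representation of a totally real field has an ordinary deformation ring over each layer of the cyclotomic $\BZ_p$-extension. Burungale and Clozel proved that the limit $R_\infty$ of these rings, if Noetherian, is a power series ring over the Witt vectors, assuming automorphy, adequacy and the vanishing of certain $\mu$-invariants. We give a short proof which needs none of these three assumptions. It takes place at finite level: an obstruction class restricts to a norm, and the norm of a large cyclic $p$-group annihilates every small module in characteristic $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}
Fix an odd prime $p$ and a totally real field $F$ of degree $d$ in which $p$ is unramified. Denote by $F=F_0\subset F_1\subset\cdots$ the layers of the cyclotomic $\BZ_p$-extension $F_\infty$. The assumption on $p$ gives
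\begin{itemize}
\item[(ram)] every prime $\fp\mid p$ of $F$ is totally ramified in $F_\infty$.
\end{itemize}
Fix also a finite set $S$ of places of $F$, including those above $p$ and $\infty$. Put $\Gamma_n=\Gal(F_S/F_n)$, where $F_S$ is the largest extension of $F$ unramified outside $S$.

Let $k$ be a finite field of characteristic $p$ and $\bar\rho:\Gamma_0\to\GL_2(k)$ an ordinary representation (\S\ref{ss:ord}). The weight two ordinary deformation rings $R_n$ of the restrictions $\bar\rho|_{\Gamma_n}$ form a projective system, with limit $R_\infty$. We shall prove that
$$R_\infty\simeq W(k)[\![X_1,\dots,X_s]\!],\qquad s\geq 1,$$
whenever $R_\infty$ is Noetherian (Theorem \ref{main}).

The proof has two steps. First, the obstructions over $F_n$ lie in two vector spaces whose dimensions add up to that of the tangent space of $R_n$ (Lemma \ref{count}). These dimensions are therefore bounded if $R_\infty$ is Noetherian. Second, the restriction of an obstruction from $F_n$ to $F_m$ lies in the image of the norm of $\Gal(F_m/F_n)=\langle\gamma\rangle$. In characteristic $p$ this norm is $(\gamma-1)^{p^{m-n}-1}$, so it is zero on any module of dimension less than $p^{m-n}$ (Lemma \ref{norm}).

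\subsection{Context}
The study of the rings $R_n$ along the cyclotomic tower is due to Hida, who gave a criterion for $R_\infty$ to be Noetherian in terms of an adjoint $\mu$-invariant \cite[Cor.~5.11]{Hi}. The smoothness of $R_\infty$ is the main theorem of Burungale and Clozel \cite[Thm.~1.6]{BC}, in work begun with Venkatesh. Their proof determines local and global cohomology groups as modules over $k[\![\Gal(F_\infty/F)]\!]$, and concludes by Poitou--Tate duality. The global computation depends on a weak Leopoldt theorem, obtained from Allen's vanishing theorem for adjoint Selmer groups \cite{Al} and results of Perrin-Riou \cite{PR}. This is the source of their hypotheses of automorphy, adequacy and vanishing of $\mu$-invariants. The inequality $s\geq1$ is drawn from Hida theory.

There have been two refinements. Burungale, Clozel and Mazur \cite[\S2]{BCM} extended the same method to representations which split at primes above $p$. Ray and Sujatha \cite[\S5]{RS} showed, in the automorphic setting, that $R_\infty$ is Noetherian exactly when the adjoint Greenberg Selmer group has $\mu$-invariant zero, and that this is in turn equivalent to $R_\infty$ being a power series ring. Thus the observation that no separate hypothesis on $\mu$-invariants is needed is theirs.

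The present proof uses no Iwasawa modules, dual Selmer groups or automorphic forms, and no result of \cite{BC}, \cite{BCM} or \cite{RS}. It does owe several ideas to earlier work. The plan of removing an obstruction by going up the tower is that of \cite{BC}. The local computation of section \ref{s:local} is standard (cf.~\cite[Ch.~1]{Wi} and the beginning of \cite[\S2]{BC}), as is the correction of a lifting by a global cocycle (cf.~\cite{Ra}). The principle that a small Selmer group forces, through Euler characteristics, the vanishing of an $H^2$ and the surjectivity of a global-to-local map is familiar from Greenberg's work (cf.~\cite{Gr1}, \cite[\S2]{GV}, \cite{Gr2}). Proposition \ref{die} is a mod $p$, finite level form of it. Finally, the first half of the proof of Lemma \ref{norm} is the usual argument for the surjectivity of corestriction in top degree \cite[I, \S3.3]{Se}.

\vskip2mm
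\textit{Notations}
\vskip2mm

When $\fp\mid p$ is fixed, $K_n=F_{n,\fp}$ is the completion of $F_n$ at the prime above $\fp$. For a $p$-adic field $K$, the absolute Galois group and its inertia subgroup are $G_K$ and $I_K$. The cyclotomic character is $\omega$, and its reduction is $\bar\omega$. We write $A[\chi]$ for a ring $A$ with Galois action through a character $\chi$, and $h^i$ for $\dim_kH^i$. All representations and cochains are continuous.

Let $\mathcal C$ be the category of Artinian local $W(k)$-algebras with residue field $k$. A surjection $B\to A$ in $\mathcal C$ is a \emph{small extension} if its kernel is generated by an element $t\neq0$ with $t\fm_B=0$. Every surjection in $\mathcal C$ is a composite of small extensions, or an isomorphism.

\subsection{Ordinary liftings}\label{ss:ord}
Throughout, $\bar\rho:\Gamma_0\to\GL_2(k)$ is absolutely irreducible and subject to two conditions.
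\begin{itemize}
\item[(det)] $\det\bar\rho=\bar\omega$.
\item[(ord)] For each $\fp\mid p$ there is a basis in which $\bar\rho|_{G_{F_\fp}}=\left(\begin{smallmatrix}\bar\omega\bar\varepsilon&*\\0&\bar\varepsilon^{-1}\end{smallmatrix}\right)$, with $\bar\varepsilon$ unramified and $\bar\varepsilon^2\neq1$.
\end{itemize}
Computations at $\fp$ are made in this basis. As $K_0/\BQ_p$ is unramified and $K_n/K_0$ is totally ramified of degree $p^n$,
\begin{equation}\label{chars}
\bar\omega|_{I_{K_n}}\text{ has order }p-1,\qquad \bar\varepsilon^2|_{G_{K_n}}\neq1 .
\end{equation}

\emph{All liftings are required to have determinant $\omega$.} Two liftings to $A\in\mathcal C$ are \emph{strictly equivalent} if they are conjugate by a matrix congruent to $1$ modulo $\fm_A$. A lifting of $\bar\rho|_{G_{K_n}}$ is \emph{ordinary} (of weight two) if it is strictly equivalent to one of the shape
\begin{equation}\label{shape}
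\begin{pmatrix}\omega\varepsilon&*\\0&\varepsilon^{-1}\end{pmatrix},\qquad \varepsilon:G_{K_n}\to A^\times\text{ unramified}.
\end{equation}
(Allowing conjugation by all of $\GL_2(A)$ gives the same notion. Indeed, by \eqref{chars}, $\bar\rho|_{G_{K_n}}$ has only one stable line with unramified quotient, so the conjugating matrix is upper triangular modulo $\fm_A$.) A lifting of $\bar\rho|_{\Gamma_n}$ is ordinary if it is so at every $\fp\mid p$. Nothing is required at the other places of $S$.

Let $M=\Ad^0\bar\rho$ be the module of matrices of trace zero. Let $B\to A$ be a small extension with kernel $(t)$, and $\sigma$ a lifting to $B$ of $\bar\rho|_G$, where $G$ is $\Gamma_n$ or $G_{K_n}$. The liftings congruent to $\sigma$ modulo $t$ are the
$$(1+tc)\sigma,\qquad c\in Z^1(G,M),$$
and conjugation by matrices congruent to $1$ modulo $t$ amounts to changing $c$ by coboundaries.

\subsection{The rings $R_n$ and $R_\infty$}
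By Schur's lemma $M^{\Gamma_0}=0$. A $p$-group acting on a non-zero $k$-vector space fixes a non-zero vector, so
\begin{equation}\label{H0}
H^0(\Gamma_n,M)=0\quad\text{for all }n.
\end{equation}
Hence $\bar\rho|_{\Gamma_n}$, which is semisimple by Clifford's theorem, is absolutely irreducible. By Mazur's theory \cite{Ma}, its ordinary liftings up to strict equivalence are represented by a complete Noetherian local $W(k)$-algebra $R_n$. Restriction gives maps $R_{n+1}\to R_n$. We put
$$R_\infty=\varprojlim R_n,\qquad s_n=\dim_k\fm_{R_n}/(p,\fm_{R_n}^2).$$
These are the rings considered in \cite{BC}.

\subsection{Main result}

\begin{thm}\label{main}
Let $\bar\rho$ be absolutely irreducible and satisfy {\rm(det)} and {\rm(ord)}. If $R_\infty$ is Noetherian, then
$$R_\infty\simeq W(k)[\![X_1,\dots,X_s]\!],$$
where $s$ is at least the number of primes of $F$ above $p$. In particular $s\geq1$.
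\end{thm}

This contains \cite[Thm.~1.6]{BC} and its extension in \cite[\S2]{BCM}. The hypotheses called (Aut), (ad$_{F(\zeta_p)}$), ($\mu$), (irr$_{F(\zeta_p)}$) and (NS) in \cite{BC} play no role.

Besides the formalism of group cohomology, the proof uses only the following classical facts. Here $X$ is a finite-dimensional representation over $k$ of the group concerned.
\begin{itemize}
\item[(loc)] For $K/\BQ_p$ finite, $h^2(K,X)=h^0(K,X^*(1))$ and
$$h^1(K,X)=h^0(K,X)+h^2(K,X)+[K:\BQ_p]\dim_kX$$
(\cite[7.2.6, 7.3.1]{NSW}).
\item[(glob)] The groups $H^i(\Gamma_n,X)$ are finite, they vanish for $i\geq3$, and
$$h^1(\Gamma_n,X)=h^0(\Gamma_n,X)+h^2(\Gamma_n,X)+\sum_{v\mid\infty}\big(\dim_kX-h^0(F_{n,v},X)\big)$$
(\cite[8.3.18, 8.3.20, 8.7.4]{NSW}; recall that $p$ is odd and $F_n$ is totally real).
\end{itemize}

\section{Local cohomology}\label{s:local}
In this section we fix $\fp\mid p$ and $n\geq 0$, and write $K=K_n$. We compute the codimension of the ordinary condition and check that it is unobstructed.

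\subsection{Ordinary classes}
Let $M_0\subset M_1\subset M$ be the subspaces of strictly upper triangular and of upper triangular matrices. They are stable under $G_{K_0}$, and
$$M_0=k[\chi],\qquad M_1/M_0=k,\qquad M/M_1=k[\chi^{-1}],\qquad\text{where }\chi=\bar\omega\bar\varepsilon^2 .$$
Let $H^1_\ord(K,M)\subset H^1(K,M)$ consist of the classes of cocycles $G_K\to M_1$ whose image in $\Hom(G_K,M_1/M_0)$ is unramified. Put
$$Q(K)=H^1(K,M)/H^1_\ord(K,M).$$
These definitions are compatible with restriction along the tower and with the action of $\Gal(K/K_0)$.

\begin{lem}\label{local}\leavevmode
\begin{itemize}
\item[(i)] $H^2(K,M_0)=H^2(K,M_1)=H^2(K,M)=0$.
\item[(ii)] $\dim_kQ(K)=2[K:\BQ_p]$.
\item[(iii)] The restriction $Q(K_0)\to Q(K_1)$ is not injective.
\end{itemize}
\end{lem}

\begin{proof}
By \eqref{chars}, a power of $\bar\omega$ which is unramified on $G_K$ is trivial. So $\bar\varepsilon^2$ is not a power of $\bar\omega$ on $G_K$, and neither are $\chi$ and $\chi^{-1}$. In particular none of $\chi,1,\chi^{-1}$ equals $\bar\omega$. By (loc) the three graded pieces of $M$ have trivial $H^2$, which gives (i).

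We also have $H^0(K,M/M_1)=0$. Thus $H^1(K,M_1)$ is a subspace of $H^1(K,M)$. By (i) the quotient is $H^1(K,k[\chi^{-1}])$, and $H^1(K,M_1)$ maps onto $\Hom(G_K,k)$. We obtain an exact sequence
$$0\to\Hom(G_K,k)/\Hom(G_K/I_K,k)\to Q(K)\to H^1(K,k[\chi^{-1}])\to0,$$
compatible with restriction. By (loc) both outer terms have dimension $[K:\BQ_p]$, whence (ii). Finally, a non-zero homomorphism $\Gal(K_1/K_0)\to k$ is ramified and vanishes on $G_{K_1}$, whence (iii).
\end{proof}

\subsection{Local liftings}

\begin{lem}\label{loclift}
Let $B\to A$ be a small extension with kernel $(t)$.
\begin{itemize}
\item[(i)] Every ordinary lifting $\rho:G_K\to\GL_2(A)$ comes from an ordinary lifting to $B$.
\item[(ii)] If $\sigma:G_K\to\GL_2(B)$ is an ordinary lifting and $c$ is a cocycle with class in $H^1_\ord(K,M)$, then $(1+tc)\sigma$ is ordinary.
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $\rho$ has the shape \eqref{shape}. Its upper right entry is then $b\varepsilon^{-1}$ with $b\in Z^1(G_K,A[\omega\varepsilon^2])$. Lift $\varepsilon$ to an unramified character $\tilde\varepsilon:G_K\to B^\times$ by lifting its value at Frobenius. The kernel of $B[\omega\tilde\varepsilon^2]\to A[\omega\varepsilon^2]$ is isomorphic to $M_0$, and $H^2(K,M_0)=0$. So $b$ lifts to a cocycle $\tilde b$, and the pair $(\tilde\varepsilon,\tilde b)$ defines the required lifting.

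(ii) Matrices congruent to $1$ modulo $\fm_B$ commute with $1+tM$, so we may assume that $\sigma$ has the shape \eqref{shape}. After changing $c$ by a coboundary, we may assume that $c=\left(\begin{smallmatrix}a&*\\0&-a\end{smallmatrix}\right)$ with $a$ an unramified homomorphism. Then $(1+tc)\sigma$ has the shape \eqref{shape}, with $\varepsilon$ replaced by $(1+ta)\varepsilon$.
\end{proof}

\section{Global cohomology along the tower}\label{s:global}
In this section we bound the obstruction spaces and show that restriction annihilates them. No assumption is made on $R_\infty$.

\subsection{Dimensions}
Define $H^1_\ord(\Gamma_n,M)$ and $C_n$ as the kernel and cokernel of localisation:
\begin{equation}\label{seq}
0\to H^1_\ord(\Gamma_n,M)\to H^1(\Gamma_n,M)\to\bigoplus_{\fp\mid p}Q(F_{n,\fp})\to C_n\to0 .
\end{equation}
For $m\geq n$, restriction maps this sequence to the one for $m$. By (ram), $\Gal(F_n/F)=\Gal(F_{n,\fp}/F_\fp)$ for every $\fp\mid p$, and \eqref{seq} is a sequence of modules over this group.

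A lifting $(1+tc)\bar\rho$ to $k[t]/(t^2)$ has the shape \eqref{shape} at $\fp$ exactly when $c|_{G_{K_n}}$ is upper triangular with unramified diagonal. So $H^1_\ord(\Gamma_n,M)$ is the tangent space of $R_n$, and its dimension is $s_n$.

\begin{lem}\label{count}
For all $n\geq 0$,
$$h^2(\Gamma_n,M)+\dim_kC_n=s_n .$$
\end{lem}

\begin{proof}
By (det), each complex conjugation fixes exactly a line in $M$. Hence (glob) and \eqref{H0} give
\begin{equation}\label{euler}
h^1(\Gamma_n,M)=h^2(\Gamma_n,M)+2dp^n .
\end{equation}
By Lemma \ref{local}(ii) the direct sum in \eqref{seq} has dimension $2dp^n$. Now take the alternating sum of the dimensions in \eqref{seq}.
\end{proof}

\begin{lem}\label{tangent}
The maps $R_{n+1}\to R_n$ are surjective, so that $s_n\leq s_{n+1}$. If $g$ is the number of primes of $F$ above $p$, then $s_1\geq g$.
\end{lem}

\begin{proof}
By \eqref{H0} and inflation-restriction, $H^1(\Gamma_n,M)\to H^1(\Gamma_{n+1},M)$ is injective. Thus $R_{n+1}\to R_n$ induces an injection of tangent spaces, and is therefore surjective.

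By Lemma \ref{local}(ii) and (iii), the composite
$$H^1(\Gamma_0,M)\to\bigoplus_{\fp\mid p}Q(F_{0,\fp})\to\bigoplus_{\fp\mid p}Q(F_{1,\fp})$$
has rank at most $2d-g$. By \eqref{euler} its kernel has dimension at least $g$. Restriction embeds this kernel in $H^1_\ord(\Gamma_1,M)$.
\end{proof}

\subsection{Norms}

\begin{lem}\label{norm}
Let $G$ be a profinite group, and $H$ an open normal subgroup such that $\Delta=G/H$ is cyclic of order $q$, a power of $p$. Let $X$ be a finite discrete $k[G]$-module with $H^{i+1}(G,X)=0$. If $\pi:H^i(H,X)\to Y$ is a map of $k[\Delta]$-modules and $\dim_kY<q$, then the composite
$$H^i(G,X)\xrightarrow{\ \Res\ }H^i(H,X)\xrightarrow{\ \pi\ }Y$$
is zero.
\end{lem}

\begin{proof}
Let $\gamma$ generate $\Delta$ and put $T=\gamma-1$, so that $k[\Delta]=k[T]/(T^q)$. Under Shapiro's isomorphism, $\Cor:H^i(H,X)\to H^i(G,X)$ is induced by the augmentation $X\otimes_kk[\Delta]\to X$, where $G$ acts diagonally. The kernel of the augmentation is filtered by the $X\otimes T^jk[\Delta]$, with successive quotients isomorphic to $X$. So its $H^{i+1}$ vanishes, and $\Cor$ is surjective.

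Therefore the image of $\Res$ is the image of
$$\Res\circ\Cor=1+\gamma+\dots+\gamma^{q-1}=T^{q-1}$$
(cf.~\cite[1.5.7]{NSW}), and $\pi$ sends it into $T^{q-1}Y$. But $T$ is a nilpotent endomorphism of $Y$ and $\dim_kY\leq q-1$, so $T^{q-1}Y=0$.
\end{proof}

\begin{prop}\label{die}
Let $m\geq n$ and suppose that $s_m<p^{m-n}$. Then the restriction maps
$$H^2(\Gamma_n,M)\to H^2(\Gamma_m,M),\qquad C_n\to C_m$$
are zero.
\end{prop}

\begin{proof}
By Lemma \ref{count} both targets have dimension less than $q=p^{m-n}$. We apply Lemma \ref{norm} twice, with $X=M$.

For the first map take $(G,H)=(\Gamma_n,\Gamma_m)$, $i=2$ and $\pi$ the identity. Here $H^3(\Gamma_n,M)=0$ by (glob).

For the second, fix $\fp\mid p$ and take $(G,H)=(G_{K_n},G_{K_m})$, $i=1$ and $\pi$ the natural map $H^1(K_m,M)\to C_m$. Here $H^2(K_n,M)=0$ by Lemma \ref{local}(i). We find that $H^1(F_{n,\fp},M)$ has zero image in $C_m$. As $\fp$ varies, the images of these spaces span $C_n$.
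\end{proof}

\section{Proof of the main result}
In this section we translate Proposition \ref{die} into a lifting property, and deduce Theorem \ref{main}.

\begin{prop}\label{lift}
Suppose that $s_m<p^r$ for all $m$. Let $B\to A$ be a small extension and $\rho:\Gamma_n\to\GL_2(A)$ an ordinary lifting. Then $\rho|_{\Gamma_{n+2r}}$ comes from an ordinary lifting to $B$.
\end{prop}

\begin{proof}
Let $(t)$ be the kernel of $B\to A$. Lift $\rho$ to a continuous map $\Gamma_n\to\GL_2(B)$ with determinant $\omega$. Its failure to be multiplicative is a $2$-cocycle with values in $1+tM\simeq M$. By Proposition \ref{die} this cocycle becomes a coboundary on $\Gamma_{n+r}$. So $\rho|_{\Gamma_{n+r}}$ lifts to a homomorphism $\tilde\rho:\Gamma_{n+r}\to\GL_2(B)$ with determinant $\omega$.

For each $\fp\mid p$, Lemma \ref{loclift}(i) provides an ordinary lifting $\sigma_\fp$ to $B$ of $\rho|_{G_{F_{n+r,\fp}}}$. On this local group we have $\tilde\rho=(1+tc_\fp)\sigma_\fp$ for a cocycle $c_\fp$. The family $(c_\fp)$ defines an element of $C_{n+r}$, whose image in $C_{n+2r}$ is zero by Proposition \ref{die}. This means that there is $c\in Z^1(\Gamma_{n+2r},M)$ such that the class of $c_\fp-c$ lies in $H^1_\ord(F_{n+2r,\fp},M)$ for every $\fp$.

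The lifting $(1-tc)\tilde\rho$ of $\rho|_{\Gamma_{n+2r}}$ is equal at $\fp$ to $(1+t(c_\fp-c))\sigma_\fp$. It is ordinary by Lemma \ref{loclift}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tangent} each $R_n$ is a quotient of $R_\infty$. As $R_\infty$ is Noetherian, the kernel of $R_\infty\to k$ has a finite set of generators, and their number bounds every $s_n$. So the non-decreasing sequence $(s_n)$ takes a constant value $s$ for $n\geq n_0$, and $s\geq s_1\geq g$. In particular Proposition \ref{lift} applies.

Let $P=W(k)[\![X_1,\dots,X_s]\!]$, with maximal ideal $\fn$. Choose $x_1,\dots,x_s\in R_\infty$ which map to a basis of $\fm_{R_{n_0}}/(p,\fm_{R_{n_0}}^2)$. They then map to a basis of $\fm_{R_n}/(p,\fm_{R_n}^2)$ for every $n\geq n_0$. Sending $X_i$ to the image of $x_i$ gives compatible surjections $f_n:P\to R_n$. Since $P$ is compact, their limit $f:P\to R_\infty$ is surjective.

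It remains to see that $f$ is injective. Fix $j\geq2$, and consider the surjection
$$R_{n_0}\to R_{n_0}/(p,\fm_{R_{n_0}}^2)\simeq P/(p,\fn^2).$$
Write $P/\fn^j\to P/(p,\fn^2)$ as a composite of small extensions and apply Proposition \ref{lift} to each in turn. We find $n\geq n_0$ and a homomorphism $\varphi:R_n\to P/\fn^j$ lifting the composite $R_n\to R_{n_0}\to P/(p,\fn^2)$. Being surjective modulo $(p,\fn^2)$, the map $\varphi$ is surjective. Thus $\varphi\circ f_n$ induces a surjective endomorphism of the finite ring $P/\fn^j$, which must be bijective. It follows that
$$\ker f\subset\ker f_n\subset\fn^j .$$
As $j$ is arbitrary, $\ker f=0$.
\end{proof}

\begin{remark}
In \cite[\S5]{BC} the theorem is also stated in the form $\varinjlim H^2_\ord(\Gamma_n,M)=0$, and this follows as well. Since the local $H^2$ vanish at the primes above $p$, the long exact sequence which comes with the definition of $H^2_\ord$ (cf.~\cite[\S3.1]{BC}) gives
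$$0\to C_n\to H^2_\ord(\Gamma_n,M)\to H^2(\Gamma_n,M)\to0 .$$
If $R_\infty$ is Noetherian, both outer terms have direct limit zero by Proposition \ref{die}. In particular $H^2(\Gal(F_S/F_\infty),M)=0$, so the mod $p$ weak Leopoldt property of the adjoint is here a consequence of the argument.
\end{remark}

\end{document}
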